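# The limits of provability interpretations of intuitionistic and modal predicate logics

Claude

*Autonomous unpublished manuscript*

**Abstract.** By a theorem of Bezhanishvili, Brantley, and Ilin, the one-variable intuitionistic formulas valid under the provability interpretation form the decidable logic $\mathsf{M^+IPC}$. We prove that no calculus can play this role once a second variable is allowed: the valid sentences with two variables and one unary predicate letter form a $\Pi_2$-complete set. We then classify all fragments of predicate provability logic obtained by restricting the predicate letters, the number of variables, and the number of free variables under a box. Each either satisfies Solovay's theorem and is decidable, or is $\Pi_2$-complete. In particular, Vardanyan's theorem holds with two variables, and it also holds when boxes are applied only to sentences.

## 1. Introduction

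### 1.1. Propositional case

Let $(-)^t$ be the Gödel translation, and let $(-)^s$ be the splitting translation, which replaces $\Box A$ by $\Box^+A:=A\wedge\Box A$. The *provability interpretation* of an intuitionistic formula $\varphi$ is obtained by reading the box in $(\varphi^t)^s$ as provability in Peano Arithmetic $\mathsf{PA}$. Solovay [17] proved that the propositional laws of this box are the theorems of the Gödel–Löb logic $\mathsf{GL}$. By results of Goldblatt, Boolos, and Kuznetsov and Muravitsky, it follows that intuitionistic propositional logic is sound and complete for the provability interpretation (see [4]).

### 1.2. Predicate case

Let $\mathsf{QPL}$ be the set of modal predicate sentences all of whose arithmetical instances are provable in $\mathsf{PA}$. Montagna [14] showed that $\mathsf{QPL}$ is larger than the predicate version $\mathsf{QGL}$ of $\mathsf{GL}$. Artemov [1] proved that the always true sentences do not form an arithmetical set, and Vardanyan [18] that $\mathsf{QPL}$ is $\Pi_2$-complete. Vardanyan also showed that one unary letter suffices (see [4, 6]), and Visser and de Jonge [19] extended his theorem to a wide class of theories.

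These results leave room for an axiomatization of the intuitionistic part of $\mathsf{QPL}$, since few modal sentences are translations of intuitionistic ones. The intuitionistic predicate calculus $\mathsf{IQC}$ is too weak for this purpose, and Esakia [7] proposed to amend it with Casari's formula.

### 1.3. Monadic case

With one variable, Esakia's proposal succeeds. Solovay's theorem extends to this language by the work of Japaridze and Artemov [2, 9]. Bezhanishvili, Brantley, and Ilin [3] proved that the amended monadic calculus $\mathsf{M^+IPC}$ is decidable and embeds fully and faithfully into monadic $\mathsf{GL}$. It is therefore exactly the one-variable logic of the provability interpretation. Another decidable part of $\mathsf{QPL}$ is the strictly positive fragment [6].

Two questions remain. Can some amendment of $\mathsf{IQC}$ axiomatize the provability interpretation beyond one variable? And where, between Japaridze's theorem and Vardanyan's, does Solovay's theorem stop being true?

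### 1.4. Main contribution and organization

We answer both questions.

**Theorem A.** *The intuitionistic sentences with two variables and one unary letter that are valid under the provability interpretation form a $\Pi_2$-complete set. If arithmetical instances may contain parameters, the same is true with two unary letters.*

Thus neither Esakia's calculus nor any other recursively axiomatized one is sound and complete for the provability interpretation, even for two variables.

For a recursive set $L$ of predicate letters, $1\le k\le\omega$, and $0\le m\le\omega$, let $F(L,k,m)$ consist of the modal sentences over $L$ that have at most $k$ variables and whose subformulas $\Box B$ have at most $m$ free variables.

**Theorem B.** *The set $\mathsf{QPL}\cap F(L,k,m)$ is $\Pi_2$-complete if*

1. *$k\ge2$, $m\ge2$, and $L$ has a letter of arity at least $1$; or*
2. *$k\ge3$ and $L$ has a letter of arity at least $2$.*

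*In all other cases it equals $\mathsf{QGL}\cap F(L,k,m)$ and is decidable.*

Case (2) includes $m=0$. So $\mathsf{QPL}$ remains non-axiomatizable even if one never quantifies into a box.

The closest earlier results on few variables concern calculi and Kripke semantics. Kontchakov, Kurucz, and Zakharyaschev [10] proved undecidability for two-variable intuitionistic and modal logics, and we borrow their idea of letting worlds stand for individuals. Rybakov and Shkatov [16] reduced the language to one unary letter, and Rybakov [15] proved high undecidability for the logics of the Kripke frames of provability logics. The decidable fragments in Theorem B are monodic fragments in the sense of Wolter and Zakharyaschev [20], whose method we adapt. Further sources are indicated where they are used.

Section 2 fixes notation and shows how intuitionistic formulas express classical statements about maximal points. Section 3 gives two-variable axioms for arithmetic, and Section 4 uses them to prove Theorem A. Section 5 treats boxes applied to sentences. Section 6 proves the finite model property for the remaining fragments and completes the proof of Theorem B. Our reference for provability logic is [4].

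## 2. Provability interpretations

In this section we define the logics under study and prove the lemma that connects their intuitionistic and classical readings.

### 2.1. Realizations

The modal and intuitionistic languages have no equality, constants, or function symbols. The logic $\mathsf{QGL}$ extends classical predicate calculus by the axiom schemes of $\mathsf{GL}$ and necessitation.

We allow symbols for primitive recursive functions in $\mathsf{PA}$. For an arithmetical formula $\alpha(\bar x)$, the formula $\Box\alpha(\bar x)$ says that the result of substituting the numerals of $\bar x$ into $\alpha$ is provable in $\mathsf{PA}$. This box obeys the laws of $\mathsf{QGL}$ in $\mathsf{PA}$, and $\mathsf{PA}\vdash\sigma\to\Box\sigma$ for every $\Sigma_1$-formula $\sigma$. We write $\{e\}$ for the $e$-th partial computable function. The set $\mathrm{Tot}$ of indices of total functions is $\Pi_2$-complete.

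**Definition 2.1.** A *realization* assigns to each $k$-ary letter $P$ an arithmetical formula $P^*(x_1,\dots,x_k)$ with no other free variables. In a *realization with parameters*, $P^*$ may have further free variables, which do not occur in the formulas being interpreted.

A realization extends to modal formulas by commuting with the connectives, the quantifiers, and $\Box$. For intuitionistic $\varphi$ put $\varphi^\circ=((\varphi^t)^s)^*$. Explicitly, $(-)^\circ$ commutes with $\bot,\wedge,\vee,\exists$, and
$$P(\bar x)^\circ=\Box^+P^*(\bar x),\qquad(\varphi\to\psi)^\circ=\Box^+(\varphi^\circ\to\psi^\circ),\qquad(\forall x\varphi)^\circ=\Box^+\forall x\,\varphi^\circ .$$

Thus $\mathsf{QPL}$ consists of the sentences $A$ with $\mathsf{PA}\vdash A^*$ for all realizations. Let $\mathsf{IPL}$ consist of the sentences $\varphi$ with $\mathsf{PA}\vdash\varphi^\circ$ for all realizations, and define $\mathsf{IPL}^p\subseteq\mathsf{IPL}$ in the same way using realizations with parameters. All three sets are $\Pi_2$. Since $\Box^+$ is an $\mathsf{S4}$-modality, $\mathsf{IQC}\vdash\varphi$ implies $\mathsf{PA}\vdash\varphi^\circ$, with or without parameters.

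**Remark 2.2.** Parameter-free realizations are the customary ones. However, superintuitionistic predicate logics are closed under substitutions that introduce new free variables, and these variables act as parameters. This is why Theorem A treats $\mathsf{IPL}^p$ as well.

In the rest of this section parameters are allowed.

**Lemma 2.3.**

1. $\mathsf{PA}\vdash\varphi^\circ\to\Box\varphi^\circ$.
2. *If $\mathsf{PA}\vdash\chi\to\Box\chi$, then $\mathsf{PA}\vdash\Box(\chi\wedge\Box\alpha\to\alpha)\to\Box(\chi\to\alpha)$.*

*Proof.* (1) is an induction on $\varphi$. For (2), note that $\chi\wedge\Box(\chi\to\alpha)$ implies $\Box\alpha$. Hence $\chi\wedge\Box\alpha\to\alpha$ implies $\Box(\chi\to\alpha)\to(\chi\to\alpha)$. Apply necessitation and Löb's axiom. ∎

By (1), a sentence $\varphi^\circ$ is true iff it is provable. So $\mathsf{IPL}$ is also the set of always true intuitionistic sentences.

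### 2.2. Maximal points

**Definition 2.4.** A *scheme* is an expression built with $\to$ and $\forall$ from $\bot$ and from brackets $[\varphi]$, where $\varphi$ is an intuitionistic formula. In schemes, the other connectives and $\exists$ are classical abbreviations. For a scheme $\theta$ and an intuitionistic sentence $u$:

- $\theta^\natural$ is the arithmetical formula obtained by replacing each $[\varphi]$ by $\varphi^\circ$;
- $\theta^u$ is the intuitionistic formula obtained by replacing each $[\varphi]$ by $(\varphi\to u)\to u$, and each $\bot$ outside brackets by $u$;
- $\mu_u$ is the formula $\Box u^\circ\wedge\neg u^\circ$.

The formula $\theta^u$ is a relativized negative translation, as used by Flagg and Friedman [8]. In Kripke terms, $\mu_u$ says that the present world is maximal among those refuting $u$. The next lemma says that $\theta^u$ asserts the classical truth of $\theta$ at all such worlds.

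**Lemma 2.5.** $\mathsf{PA}\vdash(\theta^u)^\circ\leftrightarrow\Box^+(\mu_u\to\theta^\natural)$.

*Proof.* By the usual induction, $\mathsf{IQC}$ proves $u\to\theta^u$ and $((\theta^u\to u)\to u)\to\theta^u$.

If $\mathsf{IQC}\vdash u\to\psi$, then $\Box u^\circ$ implies the boxed conjuncts of $(\varphi\to\psi)^\circ$ and $(\forall x\psi)^\circ$. So under $\mu_u$ these formulas are equivalent to $\varphi^\circ\to\psi^\circ$ and $\forall x\,\psi^\circ$, while $u^\circ$ is false. Induction on $\theta$ gives
$$\mathsf{PA}\vdash\mu_u\to\big((\theta^u)^\circ\leftrightarrow\theta^\natural\big).\tag{2.1}$$
With Lemma 2.3(1), this proves the implication from left to right.

For the converse, put $\gamma=(\mu_u\to\theta^\natural)$ and $\chi=(\theta^u\to u)^\circ$. By (2.1), $\gamma$ implies $\chi\wedge\Box u^\circ\to u^\circ$. Argue in $\mathsf{PA}$ and assume $\Box^+\gamma$. Lemma 2.3 gives $\Box(\chi\to u^\circ)$. Therefore $\chi$ implies $\Box u^\circ$, and then $u^\circ$ by $\gamma$. We have obtained $\Box^+(\chi\to u^\circ)$, which is $((\theta^u\to u)\to u)^\circ$. This implies $(\theta^u)^\circ$. ∎

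## 3. Two-variable axioms for arithmetic

In this section we work in classical logic with unary function symbols, which will be eliminated in Section 4. As in [1, 18], the key is Tennenbaum's argument that computable models are standard. We need to carry it out with two variables.

A *functional sentence* is a first-order sentence in the variables $x,y$ whose atoms are $Z(x)$, $Z(y)$, and equations between terms built from unary function symbols. We write terms as words, such as $fgx$. Among the symbols are $0$ and $S$, and we abbreviate $0x$ to $0$. Displayed axioms are understood to be universally closed.

Let $M\vDash\mathsf{PA}$. A *structure in $M$* is a structure whose domain, functions, and predicate $Z$ are definable in $M$ with parameters. It is *computable* if its domain is $\Delta_1$ and the graphs of its functions are $\Sigma_1$ in $M$; no further condition is placed on $Z$. It is *computable without parameters* if these $\Delta_1$- and $\Sigma_1$-definitions use no parameters. All our axioms will make $0$ a constant function. For $n\in M$ we then define the *numeral* $\underline n=S^n0$ by recursion in $M$.

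Let $\langle m,n\rangle=2^m(2n+1)-1$, and let $\ell,r$ be the projections of this bijection.

**Lemma 3.1.** *From finitely many unary primitive recursive functions one can compute a functional sentence $\Delta$ without $Z$, whose symbols name primitive recursive functions including the given ones, such that:*

1. *$\mathsf{PA}$ proves $\Delta$ under the intended reading of its symbols;*
2. *in every structure in $M$ satisfying $\Delta$, the map $n\mapsto\underline n$ is injective, and $f(\underline n)=\underline{f(n)}$ for all $n\in M$ and all symbols $f$ of $\Delta$;*
3. *if this structure is computable, then $n\mapsto\underline n$ is onto.*

*Proof.* Every unary primitive recursive function is obtained from $0,S,\ell,r$ by composition, pairing $x\mapsto\langle fx,gx\rangle$, and iteration $\langle m,n\rangle\mapsto g^n(m)$. Indeed, once tuples are coded, a primitive recursion with step function $c$ is an iteration of $(a,n,b)\mapsto(a,n+1,c(a,n,b))$. This reduction is effective and verifiable in $\mathsf{PA}$.

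Let $d$ name doubling, and begin with the axioms
$$0x=0y,\quad Sx\ne0,\quad Sx=Sy\to x=y,\quad d0=0,\quad dSx=SSdx,$$
$$\ell dx=0,\quad rdx=x,\quad \ell Sdx=S\ell x,\quad rSdx=rx.$$
For each function $h$ introduced in building the given functions, add:

- for composition, $hx=fgx$;
- for pairing, $\ell y=fx\wedge ry=gx\to hx=y$;
- for iteration, $rx=0\to hx=\ell x$ and $\ell y=\ell x\wedge ry=Srx\to hy=ghx$.

These axioms are provable in $\mathsf{PA}$. Instantiating them at numerals gives (2) by induction in $M$, first for $d$, then for $\ell$ and $r$, and then for each $h$ in turn.

For (3), define $g(0)=0$, $g(1)=1$, and
$$g(2+\langle e,t\rangle)=\begin{cases}i&\text{if }\{e\}(e)\text{ halts within }t\text{ steps with output }i\le1,\\ 2+\langle e,t+1\rangle&\text{otherwise.}\end{cases}$$
Include $g$ and its iteration $h$ among the given functions, and add the following theorems of $\mathsf{PA}$:

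- (T1) $x=0\vee\exists y\,(x=Sy)$;
- (T2) $\exists y(\ell y=0\wedge ry=x)$ and $\exists y(\ell y=S\ell x\wedge ry=rx)$;
- (T3) $\ell y=g\ell x\wedge rx=Sry\to hx=hy$;
- (T4) $g\ell x=\ell x\to hx=\ell x$.

Argue in $M$, and suppose that a computable structure satisfying $\Delta$ has an element $a$ that is not a numeral. By (T1) there is a definable sequence with $a_0=a$ and $a_j=Sa_{j+1}$ for all $j$. By (T2) and induction, for all $n$ and $b$ there is an element with projections $\underline n$ and $b$. Let $p(n,b)$ be the least one. By (T3) and induction,
$$h\,p(n,a)=h\,p(g^j(n),a_j).$$
By (T4), this value is $\underline i$ whenever $g^j(n)=i\le1$. Consequently, $\{e\}(e)=i\le1$ implies $h\,p(2+\langle e,0\rangle,a)=\underline i$.

Let $F(e)=1$ if $h\,p(2+\langle e,0\rangle,a)=\underline0$, and $F(e)=0$ otherwise. The function $F$ is total and has a $\Sigma_1$ graph, so $F=\{e\}$ for some $e\in M$. Then $F(e)=1-F(e)$, a contradiction. ∎

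Call a functional sentence $\Theta$ *standardly satisfiable* if there is a true $\Pi_1$-sentence $\pi$ such that $\mathsf{PA}+\pi\vdash\Theta$ under some reading of the function symbols as primitive recursive functions and of $Z$ as an arithmetical formula $\zeta(x)$.

**Lemma 3.2.** *From $n$ one can compute functional sentences $\Theta_n$, without $Z$, and $\Theta_n'$, both having the conjunct $\forall x(Sx\ne0)$, with the following properties.*

1. *If $n\in\mathrm{Tot}$ and $M\vDash\mathsf{PA}$, then no structure in $M$ that is computable without parameters satisfies $\Theta_n$, and no computable structure in $M$ satisfies $\Theta_n'$.*
2. *If $n\notin\mathrm{Tot}$, then $\Theta_n$ and $\Theta'_n$ are standardly satisfiable.*

*Proof.* In each construction, $\Delta$ is the sentence of Lemma 3.1 for the primitive recursive functions mentioned. That lemma lets us identify a computable structure satisfying $\Delta$ with $M$.

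*The sentence $\Theta_n$.* Put $\mathrm{out}\langle e,t\rangle=1+\{e\}(e)$ if, within $t$ steps, $\{e\}(e)$ halts and $\{n\}$ halts on all inputs $\le e$. Otherwise put $\mathrm{out}\langle e,t\rangle=0$. With a new symbol $q$, let
$$\Theta_n=\Delta\wedge\forall x\,(\mathrm{out}\,x\ne Sq\ell x).$$

Suppose $n\in\mathrm{Tot}$ and $\Theta_n$ holds in a structure computable without parameters. Then $q$ is a total function on $M$ with a parameter-free $\Sigma_1$ graph, so it has a *standard* index $e$. Since $\{n\}$ halts on all inputs $\le e$, we have $\mathrm{out}\langle e,t\rangle=1+q(e)$ for large $t\in M$. This contradicts $\Theta_n$.

Suppose $\{n\}(c)$ diverges. Put $q(e)=1+\{e\}(e)$ for those $e<c$ for which this is defined, and $q(e)=0$ for all other $e$. Then $q$ is primitive recursive, and the last conjunct of $\Theta_n$ is a true $\Pi_1$-sentence. Take it as $\pi$.

*The sentence $\Theta_n'$.* A formula in the language $0,S,+,\cdot$ is *special of rank $j$* if it has the form $\exists w_1\neg\cdots\exists w_j\neg\,\delta$ with $\delta$ quantifier-free. Every arithmetical formula is equivalent in $\mathsf{PA}$ to a special one. Choose primitive recursive functions such that:

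- $\mathrm{rk}(m)$ is the rank of the special sentence coded by $m$;
- $\mathrm{tr}(m)=0$ iff $m$ codes a true special sentence of rank $0$;
- $\mathrm{ins}\langle m,b\rangle$ codes $\psi(b)$ if $m$ codes $\exists w\neg\psi(w)$;
- $\mathrm{act}\langle m,t\rangle=0$ iff $m$ codes a special sentence and $\{n\}$ halts within $t$ steps on all inputs below $\mathrm{rk}(m)$.

Let $T(x)$ be Tarski's condition
$$Z(x)\leftrightarrow\Big(\mathrm{tr}\,x=0\vee\big(\mathrm{rk}\,x\ne0\wedge\exists y(\ell y=x\wedge\exists x(x=\mathrm{ins}\,y\wedge\neg Z(x)))\big)\Big),$$
and let
$$\Theta'_n=\Delta\wedge\forall x\big(\exists y(\ell y=x\wedge\mathrm{act}\,y=0)\to T(x)\big).$$

Suppose $n\in\mathrm{Tot}$ and $\Theta'_n$ holds in a computable structure. Then $T$ holds of all special sentences in $M$ of standard rank. By external induction on rank, $M\vDash\forall\bar w\,(Z(\ulcorner\psi(\dot{\bar w})\urcorner)\leftrightarrow\psi(\bar w))$ for every standard special formula $\psi$. As $Z$ is definable in $M$, this contradicts Tarski's undefinability theorem, which holds for definitions with parameters.

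Suppose $\{n\}(c)$ diverges, and let $\pi$ say so. In $\mathsf{PA}+\pi$, the condition $T$ is required only for ranks $\le c$. So $\Theta'_n$ is provable when $Z$ is read as the partial truth definition for these ranks. ∎

## 4. $\Pi_2$-completeness with two variables

In this section we express functional sentences in the intuitionistic language and prove Theorem A.

The following picture motivates the construction. The root of a Kripke model sees a world $w_a$ for each number $a$, and above $w_a$ lies a finite chain. The point of this chain at which $P(x)$ becomes true gives $x$ a *color* at $w_a$. This color records which terms $t$ satisfy $t(x)=a$. Then $s(x)=t(y)$ says that the conditions $s(x)=a$ and $t(y)=a$ hold at the same worlds $w_a$, and $s(x)\ne t(y)$ says that they never hold together. Under the provability interpretation both statements become $\Sigma_1$, so the structure they describe is computable.

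### 4.1. The construction

Fix a functional sentence $\Theta$ with the conjunct $\forall x(Sx\neq0)$. Let $\mathcal T$ consist of the empty word $\varepsilon$, the function symbols of $\Theta$, and all suffixes of the words occurring in $\Theta$. List the subsets of $\mathcal T$ as $X_0,\dots,X_K$. For a unary letter $P$, define the intuitionistic sentences
$$\delta_0=\forall xP(x),\qquad\delta_{j+1}=\forall x\big(P(x)\vee(P(x)\to\delta_j)\big),\qquad v=\delta_K.$$
For $j\le K$ and $t\in\mathcal T$, define the schemes
$$\gamma_j(x)=[P(x)\to\delta_j]\wedge\neg[P(x)\to\delta_{j-1}],\qquad\beta_t(x)=\bigvee_{j:\ t\in X_j}\gamma_j(x),$$
omitting the second conjunct of $\gamma_0$. Next define the intuitionistic formulas
$$\mathrm{Eq}_{s,t}(x,y)=\big(\beta_s(x)\leftrightarrow\beta_t(y)\big)^v,\qquad\mathrm{Ap}_{s,t}(x,y)=\big(\neg(\beta_s(x)\wedge\beta_t(y))\big)^v,$$
$$u=\forall x\big(\beta_\varepsilon(x)^v\vee(\neg\beta_\varepsilon(x))^v\big).$$

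Let $\widetilde\Theta$ be the scheme obtained from $\Theta$ by putting the atoms with $Z$ in brackets and replacing each equation $sz=tz'$, where $z,z'\in\{x,y\}$, by $[\mathrm{Eq}_{s,t}(z,z')]$. Let $\eta$ be the conjunction of $\widetilde\Theta$ and the following schemes, where $s,t\in\mathcal T$ and $f$ is a function symbol of $\Theta$:

- (E1) $\forall x\forall y\,([\mathrm{Eq}_{s,t}(x,y)]\leftrightarrow\neg[\mathrm{Ap}_{s,t}(x,y)])$;
- (E2) $\forall x\exists y\,[\mathrm{Eq}_{f,\varepsilon}(x,y)]$;
- (E3) $\forall x\forall y\,([\mathrm{Eq}_{t,\varepsilon}(x,y)]\to[\mathrm{Eq}_{ft,f}(x,y)])$, if $ft\in\mathcal T$;
- (E4) $\forall x\forall y\,([\mathrm{Eq}_{\varepsilon,\varepsilon}(x,y)]\to([Z(x)]\leftrightarrow[Z(y)]))$, if $Z$ occurs in $\Theta$.

Finally, put
$$\varphi(\Theta)=(\neg\eta)^u.$$
This sentence uses only $\to,\vee,\forall$ and the variables $x,y$. Its letters are $P$ and, if it occurs in $\Theta$, the letter $Z$. By Lemma 2.5, for each realization,
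$$\mathsf{PA}\nvdash\varphi(\Theta)^\circ\quad\text{iff}\quad\mu_u\wedge\eta^\natural\text{ is satisfiable in a model of }\mathsf{PA}.\tag{4.1}$$
The same lemma gives the provable equivalences
$$\begin{aligned}\mathrm{Eq}_{s,t}(x,y)^\circ&\leftrightarrow\Box^+\big(\mu_v\to(\beta_s^\natural(x)\leftrightarrow\beta_t^\natural(y))\big),\\ \mathrm{Ap}_{s,t}(x,y)^\circ&\leftrightarrow\Box^+\big(\mu_v\to\neg(\beta_s^\natural(x)\wedge\beta_t^\natural(y))\big).\end{aligned}\tag{4.2}$$

### 4.2. From realizations to structures

**Lemma 4.1.** *Suppose $M\vDash\mathsf{PA}+\eta^\natural$ for some realization and some values of its parameters. Then $\Theta$ holds in a computable structure in $M$. If the realization has no parameters, this structure is computable without parameters.*

*Proof.* On $\mathcal T\times M$, put $(s,a)\approx(t,b)$ iff $M\vDash\mathrm{Eq}_{s,t}(a,b)^\circ$. By (4.2), this is an equivalence relation.

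We first show that $M\vDash\neg\mu_v$. Otherwise $M\vDash\mu_v\wedge\Box\neg\mu_v$, so the boxed conjuncts in (4.2) are true. By reflexivity and (E1), each $\mathrm{Ap}_{s,s}(a,a)^\circ$ is false, and hence each $\beta_s^\natural(a)$ is true. Then $\approx$ relates all pairs, contrary to the conjunct of $\widetilde\Theta$ that comes from $\forall x(Sx\ne0)$.

Thus both formulas in (4.2) are equivalent in $M$ to their boxed conjuncts, which are $\Sigma_1$. By (E1) they are complementary. So $\approx$ is $\Delta_1$, using only the parameters of the realization.

For $a\in M$, let $\hat a$ be the least $b$ with $(\varepsilon,a)\approx(\varepsilon,b)$. Take these elements as the domain. By (E2), we may define $f(a)$ as the unique $b$ in the domain with $(f,a)\approx(\varepsilon,b)$. Interpret $Z$ by $Z(x)^\circ$. This structure is computable in the required sense.

We claim that $(t,a)\approx(\varepsilon,t(\hat a))$ for all $t\in\mathcal T$. This is clear for $\varepsilon$. If it holds for $t$ and $b=t(\hat a)$, then (E3) gives $(ft,a)\approx(f,b)\approx(\varepsilon,f(b))$, proving the claim. Hence $\mathrm{Eq}_{s,t}(a,b)^\circ$ holds iff $s(\hat a)=t(\hat b)$. By (E4), $Z(a)^\circ$ holds iff $Z(\hat a)^\circ$ does. Since $M\vDash\widetilde\Theta^\natural$, the structure satisfies $\Theta$. ∎

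### 4.3. From structures to realizations

**Lemma 4.2.** *If $\Theta$ is standardly satisfiable, then $\varphi(\Theta)\notin\mathsf{IPL}$.*

*Proof.* Fix a reading of the function symbols, a formula $\zeta$, and a sentence $\pi$ witnessing standard satisfiability. Define the $\Sigma_1$-sentences $\sigma_0=\neg\pi$ and $\sigma_{j+1}=\Box\sigma_j$. They are all false, by the soundness of $\mathsf{PA}$. By $\Sigma_1$-completeness and Löb's axiom, $\mathsf{PA}$ proves
$$\sigma_j\to\sigma_{j+1},\qquad\text{and}\qquad\Box^+(\sigma_i\to\sigma_j)\leftrightarrow\sigma_j\quad\text{for }i>j.\tag{4.3}$$

*Step 1: The realization.* We use a flexible formula in the style of Kripke [11]. By the diagonal lemma, choose a $\Sigma_1$-formula $G$ with
$$\mathsf{PA}\vdash G(a)\leftrightarrow\exists w\,(W(w)\wedge r(w)=a),$$
where the primitive recursive formula $W(w)$ says that $w$ is the least pair $\langle p,b\rangle$ such that $p$ is a proof of $G(b)\to\sigma_K$. Provably, $G$ holds of at most one number. Moreover,
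$$\mathsf{PA}\vdash\exists a\,\Box(G(a)\to\sigma_K)\leftrightarrow\exists w\,W(w),\qquad\mathsf{PA}\vdash\exists w\,W(w)\leftrightarrow\sigma_{K+1}.\tag{4.4}$$
The first equivalence is immediate. For the second, $W\langle p,b\rangle$ implies both $\Box G(b)$ and $\Box(G(b)\to\sigma_K)$, hence $\Box\sigma_K$. Conversely, $\Box\sigma_K$ implies $\Box(G(0)\to\sigma_K)$.

Define a primitive recursive function by
$$c(w,x)=\begin{cases}x-w&\text{if }w\le x\le w+K,\\ \text{the }j\text{ with }X_j=\{t\in\mathcal T:t(x)=r(w)\}&\text{otherwise.}\end{cases}$$
The first clause ensures that every color occurs. As in [2], large numbers serve as new individuals. Let $C_i(x)$ be $\exists w(W(w)\wedge c(w,x)=i)$, read as "$x$ has color $i$", and put
$$P^*(x)=\bigvee_{i\le K}(C_i(x)\wedge\sigma_i),\qquad Z^*(x)=\sigma_{K+1}\vee\zeta(x).$$
The formulas $C_i$ are $\Sigma_1$ and provably exclusive, and $P^*$ is $\Sigma_1$. Therefore
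$$\mathsf{PA}\vdash C_i(x)\to\Box^+(P(x)^\circ\leftrightarrow\sigma_i).\tag{4.5}$$
By (4.4), $\sigma_{K+1}$ implies that every number has a color and that every color $i\le K$ occurs.

*Step 2: The sentences $\delta_j$.* We show by induction that $\mathsf{PA}\vdash\delta_j^\circ\leftrightarrow\sigma_j$ for $j\le K$. Write $\delta_j=\forall x\,\psi_j(x)$, and assume $C_i(x)$. Then $\psi_0(x)^\circ$ is equivalent to $\sigma_i$. For $j>0$, the inductive hypothesis, (4.3), and (4.5) show that $\psi_j(x)^\circ$ is true if $i<j$, and is equivalent to $\sigma_i$ if $i\ge j$. Hence
$$\mathsf{PA}\vdash\sigma_{K+1}\to(\forall x\,\psi_j(x)^\circ\leftrightarrow\sigma_j).$$
It follows that $\sigma_j$ implies $\forall x\,\psi_j(x)^\circ$ and, being $\Sigma_1$, implies $\delta_j^\circ$. Conversely, $\delta_j^\circ$ implies $\Box^+(\sigma_{K+1}\to\sigma_j)$, and hence $\sigma_j$ by (4.3). This completes the induction.

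In particular, $\mu_v$ is provably equivalent to $\sigma_{K+1}\wedge\neg\sigma_K$. Under $\mu_v\wedge C_i(x)$, the formula $(P(x)\to\delta_j)^\circ$ holds iff $i\le j$, by (4.3) and (4.5). Thus
$$\mathsf{PA}\vdash\mu_v\to(\gamma_j^\natural(x)\leftrightarrow C_j(x)).\tag{4.6}$$

*Step 3: Equations.* Let $M\vDash\mathsf{PA}+\neg\sigma_{K+1}$, so that $M\vDash\neg\mu_v$. Let $a\in M$. By (4.4), no $w\le a$ satisfies $W$ in $M$, and $M$ has a proof of this fact. Hence (4.6) and the definition of $c$ give
$$M\vDash\Box\big(\mu_v\to(\beta_t^\natural(a)\leftrightarrow G(t(a)))\big).\tag{4.7}$$
We also have
$$M\vDash\neg\Box(\mu_v\to\neg G(a)).\tag{4.8}$$
Otherwise $M\vDash\Box(G(a)\wedge\Box\sigma_K\to\sigma_K)$. Lemma 2.3(2) would then give $\Box(G(a)\to\sigma_K)$, and (4.4) would give $\sigma_{K+1}$.

Now apply (4.2) and (4.7). If $s(a)=t(b)$, then $\mathrm{Eq}_{s,t}(a,b)^\circ$ holds. If $s(a)\ne t(b)$, then $\mathrm{Ap}_{s,t}(a,b)^\circ$ holds, since $G$ provably holds of at most one number. The two formulas cannot hold together, as they would yield $\Box(\mu_v\to\neg G(s(a)))$, contrary to (4.8). Thus, in $M$,
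$$\mathrm{Eq}_{s,t}(a,b)^\circ\leftrightarrow s(a)=t(b),\qquad\mathrm{Ap}_{s,t}(a,b)^\circ\leftrightarrow s(a)\ne t(b).\tag{4.9}$$

*Step 4: The countermodel.* We claim that $\mathsf{PA}\vdash u^\circ\leftrightarrow\sigma_{K+1}$. In any $M$ as in Step 3, Lemma 2.5 and (4.7) show that the two disjuncts of $u$ at $x=0$ would give $\Box(\mu_v\to\neg G(1))$ and $\Box(\mu_v\to\neg G(0))$, respectively. Both contradict (4.8). So $\mathsf{PA}\vdash u^\circ\to\sigma_{K+1}$.

Conversely, $\sigma_{K+1}$ implies $\Box\neg\mu_v$. By Lemma 2.5, the disjunction in $u$ then reduces to the tautology $(\mu_v\to\beta_\varepsilon^\natural(x))\vee(\mu_v\to\neg\beta_\varepsilon^\natural(x))$. Since $\sigma_{K+1}$ is $\Sigma_1$, it implies $u^\circ$, and the claim follows.

As $\mathsf{PA}\nvdash\sigma_{K+1}$, Löb's theorem gives a model $M\vDash\mathsf{PA}+\Box\sigma_{K+1}+\neg\sigma_{K+1}$. This model satisfies $\mu_u$, $\pi$, and $\forall x(Z(x)^\circ\leftrightarrow\zeta(x))$. Since $\mathsf{PA}+\pi\vdash\Theta$, it follows from (4.9) that $M\vDash\eta^\natural$. Now apply (4.1). ∎

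### 4.4. Proof of Theorem A

**Theorem 4.3.** *The fragment of $\mathsf{IPL}$ with two variables and one unary letter is $\Pi_2$-complete. So is the fragment of $\mathsf{IPL}^p$ with two variables and two unary letters.*

*Proof.* If $n\in\mathrm{Tot}$, then (4.1) and Lemmas 3.2(1) and 4.1 give $\varphi(\Theta_n)\in\mathsf{IPL}$ and $\varphi(\Theta_n')\in\mathsf{IPL}^p$. If $n\notin\mathrm{Tot}$, then neither sentence is in $\mathsf{IPL}$, by Lemmas 3.2(2) and 4.2. So $\mathrm{Tot}$ is many-one reducible to both fragments. ∎

The construction also lowers the number of variables in the theorems of Vardanyan and Artemov.

**Corollary 4.4.** *Among the modal sentences with two variables and one unary letter:*

1. *those in $\mathsf{QPL}$ form a $\Pi_2$-complete set;*
2. *those true under all realizations do not form an arithmetical set.*

*Proof.* For (1), the map $\varphi\mapsto(\varphi^t)^s$ introduces no variables or letters.

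For (2), write an arithmetical sentence $\alpha$ as
$$Q_1w_1\cdots Q_jw_j\,\big(f\langle\cdots\langle w_1,w_2\rangle,\dots,w_j\rangle=0\big)$$
with $f$ primitive recursive. Let $x$ and $y$ alternately range over the codes of longer and longer initial segments of $\bar w$, relativizing each quantifier after the first to $\ell y=x$ or $\ell x=y$. This gives an equivalent functional sentence $\alpha'$. Form $\eta$ for $\Theta=\Delta\wedge\alpha'$, where $\Delta$ is given by Lemma 3.1 for $f$. Then $\eta^\natural=A^*$ for a modal sentence $A$ with two variables and one unary letter, computable from $\alpha$.

If $A^*$ is true for some realization, then $\alpha$ is true by Lemmas 4.1 and 3.1. Conversely, if $\alpha$ is true, take the realization of Step 1 with $\pi$ equal to $0=0$. By (4.9) applied to $\mathbb N$, the sentence $A^*$ is true. Thus $\alpha$ is false iff $\neg A$ is true under all realizations. ∎

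**Remark 4.5.** Theorem 4.3 holds, with the same sentences, for the usual provability predicate of any $\Sigma_1$-sound recursively axiomatized extension of $\mathsf{PA}$ in its language. Soundness was used only to see that the $\Sigma_1$-sentences $\sigma_j$ are false and unprovable.

## 5. $\Pi_2$-completeness without quantifying in

In this section boxes are applied only to sentences. They can then no longer be used as above to make a structure computable, and we replace Tennenbaum's argument by one about conservativity. The starting point, as in Montagna's counterexample [14], is that a first-order sentence can imply a $\Pi_1$-sentence under every realization.

**Lemma 5.1.** *From a $\Pi_1$-sentence $\pi$ one can compute box-free sentences $\Gamma,\Lambda$ with three variables and one binary letter $E$ such that:*

1. *$\mathsf{PA}\vdash\Gamma^*\to\pi$ for every realization;*
2. *for every arithmetical sentence $\lambda$, some realization satisfies $\mathsf{PA}\vdash\pi\to\Gamma^*$ and $\mathsf{PA}\vdash\Lambda^*\leftrightarrow\lambda$.*

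*Proof.* Write $\pi$ as $\forall x(fx=0)$ with $f$ primitive recursive, and take $\Delta$ for $f$ from Lemma 3.1. Introduce a binary letter $R_0$ for equality and binary letters $R_1,\dots,R_m$ for the graphs of the functions.

Eliminate terms from $\Delta\wedge\forall x(fx=0)$ by rewriting $sx=ty$ as $\exists z(sx=z\wedge ty=z)$ and $gtx=z$ as $\exists y(tx=y\wedge gy=z)$, reusing variables as needed. Add axioms saying that $R_0$ is an equivalence relation, and that each other $R_i$ respects $R_0$ in each argument, is total, and is single-valued up to $R_0$. The result is a three-variable sentence $\Gamma_0$.

If $\Gamma_0$ has a model definable in $M\vDash\mathsf{PA}$, then passing to least representatives and applying Lemma 3.1(2) gives $M\vDash\pi$. Conversely, $\mathsf{PA}+\pi$ proves $\Gamma_0$ for the intended relations.

To pass to one letter, put
$$N_0(x)=\forall y\,\neg E(x,y),\qquad N_{i+1}(x)=\exists y\,E(x,y)\wedge\forall y(E(x,y)\to N_i(y)),$$
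$$R'_i(x,y)=\exists z\big(E(x,z)\wedge E(z,y)\wedge\exists x(E(z,x)\wedge N_i(x))\big).$$
Here too the three variables are reused. Obtain $\Gamma$ from $\Gamma_0$ by relativizing its quantifiers to $E(x,x)$, replacing each $R_i$ by $R_i'$, and adding the conjunct $\exists xE(x,x)$. Then (1) holds. Let $\Lambda=\exists x(E(x,x)\wedge R'_{m+1}(x,x))$.

For (2), take the intended relations $R_0,\dots,R_m$, and let $R_{m+1}(a,b)$ hold iff $\lambda$. Form a directed graph whose vertices are the numbers $a$, the triples $(i,a,b)$, and markers $n_i$, where $i\le m+1$. Its edges are
$$a\to a,\qquad a\to(i,a,b)\ \text{ if }R_i(a,b),\qquad(i,a,b)\to b,\qquad(i,a,b)\to n_i,\qquad n_{i+1}\to n_i.$$
Let $E^*$ define this graph through a primitive recursive enumeration of its vertices without repetition. Provably, $N_i$ defines $n_i$, the formula $E(x,x)$ defines the vertices $a$, and on these vertices $R'_i$ defines $R_i$. This gives (2). ∎

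Let $U=\mathsf{PA}+\Diamond\top$ and $\Box_U\alpha=\Box(\Diamond\top\to\alpha)$. A *$U$-proof* of $\alpha$ is a $\mathsf{PA}$-proof of $\Diamond\top\to\alpha$. The next lemma is a form of Solovay's theorem that $\Pi_1$-conservativity is $\Pi_2$-complete (see [13, Ch. 5]). We include a proof because we need the conservativity in (1) to be provable for each $\rho$.

**Lemma 5.2.** *From $n$ one can compute a $\Sigma_1$-sentence $\xi$ such that:*

1. *if $n\in\mathrm{Tot}$, then $\mathsf{PA}\vdash\Box_U(\rho\to\neg\xi)\to\Box_U\neg\rho$ for every $\Sigma_1$-sentence $\rho$;*
2. *if $n\notin\mathrm{Tot}$, then $U\vdash\rho\to\neg\xi$ and $U\nvdash\neg\rho$ for some $\Sigma_1$-sentence $\rho$.*

*Proof.* We identify sentences and finite sets with their codes. By simultaneous diagonalization, choose a $\Sigma_1$-formula $\tau(c,F)$ and a $\Sigma_1$-sentence $\xi$ as follows.

The formula $\tau(c,F)$ is provably equivalent to $\exists p\,H(c,F,p)$, where $H(c,F,p)$ says that:

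- $c,F\le p$, and $p$ is a $U$-proof of $\neg\tau(c,F)$;
- $\{n\}(c)$ does not halt within $p$ steps;
- $F$ contains each $\Sigma_1$-sentence $\rho<c$ for which $\rho\to\neg\xi$ has a $U$-proof $\le p$.

The sentence $\xi$ is provably equivalent to the existence of $t$ and $\rho$ such that:

- (i) no $c,F,p\le t$ satisfy $H$;
- (ii) $\{n\}$ halts within $t$ steps on all inputs $\le\rho$;
- (iii) $\rho\to\neg\xi$ has a $U$-proof $\le t$;
- (iv) $\rho$ is a true $\Sigma_1$-sentence.

Conditions (i)–(iii) are primitive recursive. Since $\tau$ is $\Sigma_1$, we have $\mathsf{PA}\vdash H(c,F,p)\to\Box_U\bot$.

(1) Fix $\rho$. As $n\in\mathrm{Tot}$, $\mathsf{PA}$ proves that (ii) holds for all large $t$. Argue in $\mathsf{PA}$, assuming $\Box_U(\rho\to\neg\xi)$. If $\Box_U\bot$, we are done. Otherwise (i) holds for every $t$, so some $t$ satisfies (i)–(iii). This fact is provable, whence $\Box(\rho\to\xi)$. Therefore $\Box_U\neg\rho$.

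(2) Suppose $\{n\}(c)$ diverges. Let $F$ be the set of $\Sigma_1$-sentences $\rho<c$ with $U\vdash\rho\to\neg\xi$. If a member of $F$ is consistent with $U$, we are done. So assume that $U$ refutes all members of $F$. We show that $\tau(c,F)$ is the required sentence.

The last two clauses of $H(c,F,p)$ are true for every $p$. If $U\vdash\neg\tau(c,F)$, then a sufficiently large proof would witness $\tau(c,F)$, making $U$ inconsistent. So $U\nvdash\neg\tau(c,F)$.

Now argue in $U$. Suppose $H(c,F,p)$ holds and $t,\rho$ witness $\xi$. Then $t<p$ by (i), so $\rho<c$ by (ii), and $\rho\in F$ by (iii). But every member of $F$ is false, contrary to (iv). Hence $U\vdash\tau(c,F)\to\neg\xi$. ∎

We also use the Friedman–Goldfarb–Harrington theorem (see [12]): *for every $\Sigma_1$-sentence $\rho$ there is a sentence $\lambda$ with $U\vdash\rho\leftrightarrow\Box\lambda$.*

**Theorem 5.3.** *For a binary letter $E$, the set $\mathsf{QPL}\cap F(\{E\},3,0)$ is $\Pi_2$-complete.*

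*Proof.* Given $n$, take $\xi$ from Lemma 5.2, and take $\Gamma,\Lambda$ from Lemma 5.1 for $\pi=\neg\xi$. Put
$$A_n=\Box(\Diamond\top\wedge\Box\Lambda\to\Gamma)\to\Box(\Box\Lambda\to\Box\bot).$$

Let $n\in\mathrm{Tot}$, fix a realization, and put $\rho=\Box\Lambda^*$. By Lemma 5.1(1), the antecedent of $A_n^*$ provably implies $\Box_U(\rho\to\neg\xi)$. By Lemma 5.2(1), it then implies $\Box_U\neg\rho$, which is equivalent to the consequent. So $A_n\in\mathsf{QPL}$.

Let $n\notin\mathrm{Tot}$. Take $\rho$ from Lemma 5.2(2) and $\lambda$ with $U\vdash\rho\leftrightarrow\Box\lambda$. For the realization of Lemma 5.1(2), we have $U\vdash\Box\Lambda^*\to\Gamma^*$ and $U\nvdash\neg\Box\Lambda^*$. Thus $A_n^*$ is false, and $A_n\notin\mathsf{QPL}$. ∎

## 6. The finite model property of the remaining fragments

In this section we prove the positive half of Theorem B. A modal sentence is *monodic* if each of its subformulas $\Box B$ has at most one free variable. A *finite model* is a Kripke model on a finite strict partial order whose domains are finite, nonempty, and expanding. The logic $\mathsf{QGL}$ is sound for these models.

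**Theorem 6.1** (Artemov and Japaridze [2]). *A sentence refuted in a finite model does not belong to $\mathsf{QPL}$.*

It is therefore enough to construct finite countermodels. We combine the quasistates of [20] with Löb's rule.

### 6.1. The construction

Fix a monodic sentence $A$ that has at most two variables or only letters of arity at most $1$. Let $B_1=A$, and let $B_2(x),\dots,B_n(x)$ list, up to renaming variables, the formulas $B$ such that $\Box B$ occurs in $A$. No variable other than $x$ is free in any $B_i$.

Take new unary letters $S_1,\dots,S_n$. Obtain $\overline{B}_i$ from $B_i$ by replacing each maximal boxed subformula $\Box B_j(y)$ by $S_j(y)$, or by $\forall xS_j(x)$ if it is a sentence. Substituting $\Box B_j$ for $S_j$ turns $\overline B_i$ into a formula equivalent to $B_i$.

A *type* is a pair $\tau=(\tau_\Box,\tau_+)$ of subsets of $\{1,\dots,n\}$. Let $\tau(x)$ be the conjunction saying that $\Box B_i(x)$ holds exactly for $i\in\tau_\Box$ and that $B_i(x)$ holds exactly for $i\in\tau_+$. A *quasistate* is a nonempty set $Q$ of types. Put
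$$\alpha_Q=\forall x\bigvee_{\tau\in Q}\tau(x)\ \wedge\ \bigwedge_{\tau\in Q}\exists x\,\tau(x).$$
Classical logic proves $\bigvee_Q\alpha_Q$. Define the box-free sentence $\overline\alpha_Q$ in the same way, with $S_i$ and $\overline B_i$ in place of $\Box B_i$ and $B_i$.

The sentence $\overline\alpha_Q$ belongs to two-variable or to monadic first-order logic. In both of these fragments, every satisfiable sentence has a finite classical model (see [5]).

Write $\tau\prec\tau'$ if $\tau_\Box\subseteq\tau'_\Box\cap\tau'_+$. A *demand* of $Q$ is a pair $(\tau,i)$ with $\tau\in Q$ and $i\notin\tau_\Box$. A quasistate $Q'$ *meets* this demand if every type in $Q$ has a $\prec$-successor in $Q'$, and $\tau$ has a $\prec$-successor $\tau'\in Q'$ with $i\notin\tau'_+$.

**Definition 6.2.** The *good* quasistates form the least set with the following property: if $\overline\alpha_Q$ is satisfiable and every demand of $Q$ is met by a good quasistate, then $Q$ is good.

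### 6.2. Auxiliary lemmas

**Lemma 6.3.** *If $Q$ is not good, then $\mathsf{QGL}\vdash\neg\alpha_Q$.*

*Proof.* Let $\beta$ be the conjunction of $\neg\alpha_Q$ over all $Q$ that are not good. By Löb's rule, it suffices to derive $\Box\beta\to\neg\alpha_Q$ for each such $Q$.

If $\overline\alpha_Q$ is unsatisfiable, then $\neg\alpha_Q$ is derivable by classical completeness and substitution. Otherwise some demand $(\tau,i)$ of $Q$ is met by no good quasistate. Take a new variable $x_\nu$ for each $\nu\in Q$, and put
$$\chi=\bigwedge_{\nu\in Q}\ \bigwedge_{j\in\nu_\Box}\Box^+B_j(x_\nu).$$
Classical logic proves $\beta\wedge\chi\to B_i(x_\tau)$. Indeed, under $\beta$ the realized types form a good quasistate, and under $\chi\wedge\neg B_i(x_\tau)$ the types of the elements $x_\nu$ would show that it meets $(\tau,i)$.

Hence $\mathsf{QGL}\vdash\Box\beta\wedge\Box\chi\to\Box B_i(x_\tau)$. On the other hand, $\bigwedge_{\nu\in Q}\nu(x_\nu)$ implies $\neg\Box B_i(x_\tau)$ and, by transitivity, $\Box\chi$. So $\Box\beta$ refutes this conjunction. Generalizing on the $x_\nu$ gives $\Box\beta\to\neg\alpha_Q$. ∎

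**Lemma 6.4.** *Let $Q$ be good, let $D$ be finite, and let $\mathrm{tp}:D\to Q$. There is a finite rooted model in which the domain of the root contains $D$ and each $d\in D$ has type $\mathrm{tp}(d)$ at the root.*

*Proof.* We use induction on the stage at which $Q$ becomes good. Take a finite classical model of $\overline\alpha_Q$. As the language has no equality, we may duplicate and rename elements. So we may assume that its domain $D'$ contains $D$, and that its type assignment, computed from the $S_i$ and $\overline B_i$, extends $\mathrm{tp}$. Denote this assignment by $\mathrm{tp}$ as well. This structure will be the root.

For each $d\in D'$ and $i\notin\mathrm{tp}(d)_\Box$, take a good $Q'$ of an earlier stage that meets $(\mathrm{tp}(d),i)$. Choose $\mathrm{tp}':D'\to Q'$ with $\mathrm{tp}(e)\prec\mathrm{tp}'(e)$ for all $e\in D'$ and with $i\notin\mathrm{tp}'(d)_+$. Apply the inductive hypothesis to $\mathrm{tp}'$. Place all the resulting models, with disjoint sets of worlds, above the root.

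If $i\in\mathrm{tp}(d)_\Box$, then $\Box^+B_i(d)$ holds at the root of each attached model, so $\Box B_i(d)$ holds at the new root. If $i\notin\mathrm{tp}(d)_\Box$, then $B_i(d)$ fails at the root of the model attached for $(d,i)$. Thus $\Box B_i$ agrees with $S_i$ at the new root. Consequently $B_i$ agrees with $\overline B_i$ there, and every element has the required type. ∎

### 6.3. Proof of Theorem B

**Theorem 6.5.** *Let $A$ be a monodic sentence with at most two variables, or with only letters of arity at most $1$. The following conditions are equivalent and decidable:*

1. $\mathsf{QGL}\vdash A$;
2. $A\in\mathsf{QPL}$;
3. *$A$ holds in all finite models.*

*Proof.* Arithmetical soundness gives (1)⇒(2), and Theorem 6.1 gives (2)⇒(3).

Suppose $\mathsf{QGL}\nvdash A$. Then $\alpha_Q\wedge\neg A$ is consistent with $\mathsf{QGL}$ for some $Q$. By Lemma 6.3, $Q$ is good. Since $B_1=A$, every $\tau\in Q$ has $1\notin\tau_+$. Lemma 6.4, applied to a one-element set, yields a finite model refuting $A$. This proves (3)⇒(1).

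Condition (1) is recursively enumerable, and so is the negation of (3). Hence the conditions are decidable. ∎

*Proof of Theorem B.* A letter of larger arity can replace a unary or binary one by repeating the last argument, and this preserves and reflects membership in $\mathsf{QPL}$. So case (1) follows from Corollary 4.4(1), and case (2) from Theorem 5.3.

Suppose neither case applies. The failure of (1) means that $k=1$, or $m\le1$, or all letters are propositional. In each event, all sentences of $F(L,k,m)$ are monodic. The failure of (2) means that $k\le2$ or all letters have arity at most $1$. Now apply Theorem 6.5. ∎
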